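\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\opseg}{\ensuremath{\mathtt{segment}}}
\newcommand{\opcol}{\ensuremath{\mathtt{color}}}

\title{Simpler Exact Bandwidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cygan and Pilipczuk showed that {\sc Bandwidth} can be solved in $O(4.83^n)$ time and
$O^*(4^n)$ space.\footnote{The $O^*$ notation suppresses factors polynomial in $n$.}
Their proof is a Measure \& Conquer analysis with numerically optimized weights.

We give a short proof of this theorem. Our algorithm guesses rough positions for only half of the
vertices. The other half is an independent set of a spanning tree, so the states of the search can be
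counted one star at a time, with no recurrences and no weights. The resulting bounds are also better:
$O(4.7^n)$ time and $O^*(3^n)$ space.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be an undirected graph with $n$ vertices. An {\em ordering} of $G$ is a bijection $\pi$
from $V$ to the set of {\em positions} $\{1,\ldots,n\}$. It is a {\em $b$-ordering} if
$|\pi(u)-\pi(v)|\le b$ for all $uv\in E$. The {\sc Bandwidth} problem is to find a $b$-ordering with
$b$ as small as possible. As all values $b<n$ can be tried in turn, it is enough to find a $b$-ordering
for a given $b$, or to report that there is none.

The problem is NP-hard already on very restricted trees~\cite{monien}; see~\cite{cln} for a recent
overview of its complexity. The first single-exponential algorithm, due to Feige and
Kilian~\cite{feige}, takes $O^*(10^n)$ time and polynomial space. Cygan and Pilipczuk obtained
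$O^*(5^n)$ time with $O^*(2^n)$ space~\cite{cp5}, and then $O(4.83^n)$ time with $O^*(4^n)$
space~\cite{cp483}. The latter algorithm assigns vertices to overlapping intervals of two different
lengths, and it is analyzed by solving a system of weighted recurrences numerically. The same authors
later reached $O(4.383^n)$ time~\cite{cp438} (see also~\cite[Appendix A]{cprev}), which is the best
bound we know of. That result needs a more involved count of states, and its space bound,
also $O(4.383^n)$, exceeds $4^n$.

In this paper we give a simple, self-contained proof of the theorem of~\cite{cp483}, with
$O(4.7^n)$ time and $O^*(3^n)$ space. We do not improve the running time of~\cite{cp438}.

The framework is that of Cygan and Pilipczuk. The two phases, the color order with
Lemma~\ref{l:color}, and the count of five choices per edge of a spanning tree all come
from~\cite{cp5}. The idea of not fixing the segment of a vertex until it is placed is theirs too: it is
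applied to the leaves of the tree in~\cite{cp483} and to all vertices in~\cite{cp438}. Our contribution is
to apply it to an independent set of the tree containing half of the vertices. The vertices outside this
set cut the tree into stars, and a single inequality handles all stars at once.
Section~\ref{s:algorithm} presents the algorithm and Section~\ref{s:analysis} bounds its time and space.

\section{The algorithm}\label{s:algorithm}

The positions are cut into segments of length $b+1$: position $p$ lies in segment number
$\opseg(p)=\lceil p/(b+1)\rceil$. The first phase guesses the segments of half of the vertices.
For each guess, the second phase tries to fill the positions one at a time.

Connected components can be ordered separately and concatenated, so we assume that $G$ is connected
and $n\ge 2$. Fix a spanning tree $T$ of $G$. Since $T$ is bipartite, we can choose a set $Y$ of
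$\lceil n/2\rceil$ vertices that is independent in $T$ (it need not be independent in $G$).
Let $X=V\setminus Y$ and root $T$ at a vertex of $X$. The parent and the children of a vertex of $Y$
then lie in $X$.

\subsection{First phase: listing initial states}

We describe the situation of a vertex by one integer. The label $2s$ means ``already placed in
segment $s$'', and the label $2s+1$ means ``waiting for a position in segment $s$''.

\begin{definition}
A {\em labeling} is a function $\lambda:V\to\{2,3,\ldots,2n+1\}$ such that
$|\lambda(u)-\lambda(v)|\le 2$ for every edge $uv$ of $T$. A {\em state} is a function obtained from a
labeling by {\em erasing} all odd labels on $Y$, that is, replacing them by the symbol $\bot$.
A vertex is {\em placed} in a state if its value is an even number. A state with no placed vertex is
{\em initial}.
\end{definition}

States can be recognized in polynomial time: as $Y$ is independent in $T$, we can look for a suitable
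odd label for each $\bot$ separately.

The initial states come from the labelings that use only odd labels. There are at most $n3^{n-1}$ of
these, since the root has $n$ possible labels and any other vertex differs from its parent by $-2$, $0$
or $2$. The first phase generates them all, erases the labels on $Y$, and removes duplicates by sorting.
This produces the list of initial states in $O^*(3^n)$ time and space.

\subsection{Second phase: searching through states}

Let $\opcol(p)\in\{1,\ldots,b+1\}$ be the index of position $p$ within its segment.
List the positions as $p_1,\ldots,p_n$ by increasing color, breaking ties by increasing segment. This is
the {\em color order}. Write $s_k=\opseg(p_k)$.

\begin{lemma}\label{l:color}
For $j<k$ we have $|p_j-p_k|\le b$ if and only if $s_j-s_k\in\{0,1\}$.
\end{lemma}

\begin{proof}
We have $p_j-p_k=(b+1)(s_j-s_k)-c$, where $c=\opcol(p_k)-\opcol(p_j)$ satisfies $0\le c\le b$.
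The absolute value of this number exceeds $b$ if $s_j-s_k\le-1$ or $s_j-s_k\ge2$, and is at most $b$ if
$s_j=s_k$. If $s_j-s_k=1$, then $c\ge1$ by the tie-breaking rule, so $1\le p_j-p_k\le b$.
\end{proof}

So if the positions are filled in the color order, only the segments of the placed vertices matter.

\begin{definition}
Let $\sigma$ be a state with $k-1$ placed vertices, where $1\le k\le n$. An {\em extension} of $\sigma$ is
a state obtained from $\sigma$ by changing the value of one vertex $v$ to $2s_k$, provided that:
\begin{enumerate}
\item $\sigma(v)\in\{2s_k+1,\bot\}$;\label{e:own}
\item every placed neighbor $u$ of $v$ in the graph $G$ has $\sigma(u)\in\{2s_k,2s_k+2\}$.\label{e:nbr}
\end{enumerate}
\end{definition}

\begin{lemma}\label{l:correct}
The graph $G$ has a $b$-ordering if and only if there are states $\sigma_0,\ldots,\sigma_n$ such that
$\sigma_0$ is initial and $\sigma_k$ is an extension of $\sigma_{k-1}$ for $1\le k\le n$.
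Given such states, putting the vertex changed in step $k$ at position $p_k$ yields a $b$-ordering.
\end{lemma}

\begin{proof}
Suppose that such states are given, and let $v_k$ be the vertex changed in step $k$. By
Condition~\ref{e:own} a placed vertex never changes again. Thus $v_1,\ldots,v_n$ are distinct and
$\sigma_{k-1}(v_j)=2s_j$ for $j<k$. For every edge $v_jv_k$ of $G$ with $j<k$, Condition~\ref{e:nbr} gives
$s_j-s_k\in\{0,1\}$, so $|p_j-p_k|\le b$ by Lemma~\ref{l:color}.

Conversely, take a $b$-ordering and let $v_j$ be the vertex at position $p_j$. For $0\le k\le n$ put
\[
\lambda_k(v_j)=\begin{cases}2s_j&\text{if } j\le k,\\ 2s_j+1&\text{if } j>k.\end{cases}
\]
For an edge $v_iv_j$ of $G$ with $i<j$, Lemma~\ref{l:color} gives $2s_i-2s_j\in\{0,2\}$, and
$\lambda_k(v_i)-\lambda_k(v_j)$ equals this number or is smaller by one. Hence $\lambda_k$ is a labeling.
Let $\sigma_k$ be the state obtained from it. Then $\sigma_0$ is initial, and $\sigma_k$ arises from
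$\sigma_{k-1}$ by changing the value of $v_k$ from $2s_k+1$ or $\bot$ to $2s_k$.
Condition~\ref{e:nbr} holds by Lemma~\ref{l:color}.
\end{proof}

The second phase takes the initial states one by one. From each of them it runs a depth-first search along
extensions. The visited states are kept in a balanced search tree, which is emptied before the next search
begins. If some search reaches a state with $n$ placed vertices, we read off a $b$-ordering from its stack.
Otherwise we report that there is none. By Lemma~\ref{l:correct} the answer is correct.

\section{Time and space analysis}\label{s:analysis}

\subsection{Memory bound}

\begin{lemma}\label{l:memory}
A single search visits at most $2^{|X|}4^{|Y|}=O(8^{n/2})$ states, and no state is visited by two
different searches.
\end{lemma}

\begin{proof}
Let $\sigma$ be reachable from an initial state $\sigma_0$. For $x\in X$, Condition~\ref{e:own} shows that
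$\sigma(x)$ is either $\sigma_0(x)$ or $\sigma_0(x)-1$. Once these values are fixed, a vertex of $Y$ has at
most four possible values: $\bot$, or one of at most three even numbers within distance $2$ of the label of
its parent. This gives the bound.

Moreover, $\sigma$ determines $\sigma_0$. Indeed, for $x\in X$ the value $\sigma_0(x)$ is the odd one of
$\sigma(x)$ and $\sigma(x)+1$, and on $Y$ the state $\sigma_0$ equals $\bot$.
\end{proof}

\subsection{Time bound}

\begin{lemma}\label{l:time}
There are at most $2n\cdot22^{n/2}$ states.
\end{lemma}

\begin{proof}
Split the non-root vertices of $T$ into groups. Each vertex of $Y$ forms a group with its children, and each
remaining non-root vertex of $X$ forms a group by itself. We choose the values of a state first at the root,
in at most $2n$ ways, and then group by group, going down the tree. When we come to a group, the parent of
its top vertex lies in $X$ and already has a label, say $a$.

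A group consisting of one vertex of $X$ has at most $5<11/2$ possible values.

Consider a group consisting of a vertex of $Y$ and its $d\ge0$ children. Before erasing, its labels form one
of the $5^{d+1}$ integer tuples $(t,t_1,\ldots,t_d)$ with $|t-a|\le2$ and $|t_i-t|\le2$ for all $i$.
The five candidates for $t$ include two odd numbers $r$ and $r+2$. For each of the $3^d$ choices of
$t_1,\ldots,t_d\in\{r,r+1,r+2\}$, both $(r,t_1,\ldots,t_d)$ and $(r+2,t_1,\ldots,t_d)$ are among these
tuples, and erasing makes them equal. So the number of ways to choose the values on the group is at most
\[
5^{d+1}-3^d\;\le\;4\cdot(11/2)^d .
\]
The inequality follows from the convexity of $z\mapsto z^d$ for $z>0$, which gives
\[
5^d=\Big(\frac45\cdot\frac{11}2+\frac15\cdot3\Big)^d\le\frac45\cdot\Big(\frac{11}2\Big)^d+\frac15\cdot3^d .
\]

Thus every group contributes a factor of at most $4$ per vertex of $Y$ and $11/2$ per vertex of $X$.
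Since $|X|\le n/2$, the number of states is at most
\[
2n\cdot4^{|Y|}(11/2)^{|X|}=2n\cdot4^n(11/8)^{|X|}\le2n\cdot4^n(11/8)^{n/2}=2n\cdot22^{n/2}.\qedhere
\]
\end{proof}

\begin{theorem}
{\sc Bandwidth} can be solved deterministically in $O(4.7^n)$ time and $O^*(3^n)$ space.
In particular, it can be solved in $O(4.83^n)$ time and $O^*(4^n)$ space.
\end{theorem}

\begin{proof}
The first phase takes $O^*(3^n)$ time and space. By Lemma~\ref{l:memory}, the second phase stores
$O(8^{n/2})=O(3^n)$ further states at any moment and visits each state at most once in total. A visit takes
polynomial time, as there are at most $n$ candidate extensions to test and look up. By Lemma~\ref{l:time} the
running time is therefore $O^*(22^{n/2})$, which is $O(4.7^n)$ because $22<4.7^2$.
\end{proof}

\end{document}
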